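\documentclass[10pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline\partial{}}
\newcommand{\TL}{\overline\Delta{}}
\newcommand{\pa}{\nabla_a}
\newcommand{\pat}{\nabla_{\tilde a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\B}{\mathsf B}
\newcommand{\ta}{\mathfrak a}
\newcommand{\io}{\int_\Omega}
\newcommand{\ig}{\int_\Gamma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textbf{A Short Proof of Local Well-posedness for the Free-Boundary
Problem in Compressible Resistive Magnetohydrodynamics}}
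\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of local existence and uniqueness for the free-boundary
compressible inviscid resistive MHD equations under the Rayleigh--Taylor sign
condition, in the $H^4$ energy space of J.~Zhang. We delay the kinematic equation
by a time $\eps$ and add a tangential viscosity $\eps$. Approximate solutions can
then be built one time step after another, and the free surface enters only one
top-order estimate. We also show by examples that Zhang's statement needs two
corrections. The boundary condition $B=0$ does not propagate $\dive B=0$, and the
energy is not bounded by the $H^4\times H^5\times H^4$ norm of the data.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An inviscid, compressible, resistive plasma filling a moving region
$\mathcal D_t$ in three dimensions obeys
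\begin{equation}\label{euler}
\begin{cases}
\rho D_tu=B\cdot\nabla B-\nabla\big(p+\tfrac12|B|^2\big),\\
D_t\rho+\rho\dive u=0,\\
D_tB-\Delta B=B\cdot\nabla u-B\dive u.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, density $\rho$, pressure $p$ and magnetic field
$B$. We write $D_t=\p_t+u\cdot\nabla$ and normalize the magnetic diffusivity to one.

Local well-posedness of the free-boundary problem for \eqref{euler} is the main
theorem of J.~Zhang \cite{Z}. Our aim is a much shorter proof. That theorem cannot
be proved exactly as printed, because two of its assertions are false in general
(Theorem~\ref{thm:counter}). We prove it with these two points corrected, for the
same data and in the same energy space (Theorem~\ref{thm:main}).

\subsection{Initial and boundary conditions and constraints}

The boundary is carried by the flow, and
\[
p=0,\qquad B=0\qquad\text{on }\p\mathcal D_t .
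\]
The fluid is an isentropic liquid: $\rho=R(p)$, where $R$ is smooth, $R>0$ and
$R'>0$. Only the values of $R$ near the range of the initial pressure matter. At
$t=0$ we assume the Rayleigh--Taylor sign condition
\begin{equation}\label{sign}
-\p_n\big(p+\tfrac12|B|^2\big)=-\p_np\ge c_0>0\qquad\text{on }\p\mathcal D_0,
\end{equation}
where $n$ is the outward normal.

Physically one also wants $\dive B=0$. However, the heat equation and its Dirichlet
condition already determine $B$. We therefore keep this constraint apart from the
evolution equations and discuss it separately.

\subsection{History and background}

\subsubsection*{Free-boundary Euler equations}

Christodoulou--Lindblad \cite{CL} found a priori estimates for incompressible flow
with vorticity. Coutand--Shkoller \cite{CS} constructed solutions by smoothing the
flow map tangentially. For a compressible liquid, existence was obtained by
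Nash--Moser iteration in Lindblad \cite{L} and Trakhinin \cite{T}, and by
tangential smoothing in Ginsberg--Lindblad--Luo \cite{GLL}. Lindblad--Luo \cite{LL}
based their estimates on the wave equation for the enthalpy.
Miao--Shahshahani--Wu \cite{MSW} treated a relativistic liquid through wave
equations with a dynamic boundary condition. Recently T.~Luo and R.~Zhang \cite{LZ}
proved Hadamard well-posedness for liquids at regularity $s>3$. They extend the time
discretization of Ifrim--Pineau--Tataru--Taylor \cite{IPTT}, and must regularize the
solution and correct its compatibility conditions at each step.

\subsubsection*{Free-boundary MHD equations}

For ideal MHD under the sign condition, see Gu--Wang \cite{GW} in the
incompressible case and Trakhinin--Wang \cite{TW} in the compressible case.
Wang--Xin \cite{WX} treated incompressible resistive interfaces with surface
tension. For \eqref{euler}, a priori estimates are in \cite{Z0}. The only existence
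proof we know is that of \cite{Z}, which combines tangential smoothing, the
correction term of \cite{GW}, a contraction for a linearized system and a Picard
iteration.

\subsection{Reformulation in Lagrangian coordinates}

As in \cite{Z}, the initial domain is $\Omega=\T^2\times(0,1)$, with $\T=\R/\mathbb Z$
and $\Gamma=\p\Omega$. Let $\eta$ be the flow map, and let $v,q,b$ be $u,p,B$
composed with $\eta$. Put
\[
a=[\p\eta]^{-1},\quad J=\det\p\eta,\quad \pa^\alpha=a^{\mu\alpha}\p_\mu,\quad
\rho_0=R(q_0).
\]
The problem becomes
\begin{equation}\label{sys}
\begin{cases}
\p_t\eta=v,\\
\rho_0J^{-1}\p_tv=(b\cdot\pa)b-\pa\big(q+\frac12|b|^2\big),\\
\rho_0^{-1}JR'(q)\p_tq+\dive_av=0,\\
\p_tb-\Delta_ab=(b\cdot\pa)v-b\dive_av,\\
q=0,\ b=0\ \text{ on }\Gamma,\qquad (\eta,v,b,q)|_{t=0}=(y,v_0,b_0,q_0).
\end{cases}
\end{equation}
Write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$,
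and $\TP$ for $\p_1,\p_2$. The energy of \cite{Z} is
\begin{align*}
\EE(t)={}&\|\eta\|_4^2+|a^{3\alpha}\TP^4\eta_\alpha|_0^2
+\sum_{j=0}^4\big\|\p_t^j\big(v,b,q,(b\cdot\pa)b\big)\big\|_{4-j}^2\\
&+\|\p_t^4b\|_1^2+\int_0^t\|\p_t^5b\|_0^2+\|\p_t^4q\|_1^2+\|\p_t^5q\|_0^2 .
\end{align*}

For any quantity $u$, let $u_{(j)}$ denote $\p_t^ju|_{t=0}$, computed recursively
from the equations. Our compatibility condition is
\begin{equation}\label{C}
q_{(j)},\,b_{(j)}\in H^1_0(\Omega)\quad(0\le j\le4),\qquad q_{(5)}\in L^2(\Omega).
\end{equation}
Let $M_0$ be the sum of $\|v_0\|_4+\|b_0\|_5+\|q_0\|_4$ and the norms in \eqref{C}.

\begin{thm}\label{thm:main}
Let $v_0\in H^4$, $b_0\in H^5$, $q_0\in H^4$ satisfy \eqref{sign} and \eqref{C}.
\begin{enumerate}
\item[(i)] There are $T_0>0$ and $C$, depending only on $M_0,c_0,R$, such that
\eqref{sys} has a solution on $[0,T_0]$ with $\EE\le C$. It is the only solution
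with bounded energy.
\item[(ii)] $\EE(t)\to\EE(0)$ as $t\to0$. In particular, for some $T_1>0$,
\[
\sup_{0\le t\le T_1}\EE(t)\le2\EE(0).
\]
\item[(iii)] Suppose $\dive b_0=0$. Then $\dive_ab=0$ in $[0,\tau]\times\Omega$ if and
only if $\dive_ab=0$ on $[0,\tau]\times\Gamma$.
\end{enumerate}
\end{thm}

The statement in \cite{Z} lists $\dive_ab=0$ among the equations, and has
$2(\|v_0\|_4^2+\|b_0\|_5^2+\|q_0\|_4^2)$ in place of $2\EE(0)$. Neither can be
retained.

\begin{thm}\label{thm:counter}
Consider smooth data that satisfy \eqref{sign}, $\dive b_0=0$, and the compatibility
conditions of all orders.
\begin{enumerate}
\item[(i)] For some such data, \eqref{sys} together with $\dive_ab=0$ has no
solution of bounded energy on any time interval.
\item[(ii)] Along some sequence of such data, $c_0$ is fixed and
$\|v_0\|_4+\|b_0\|_5+\|q_0\|_4$ is bounded, but $\EE(0)\to\infty$.
\end{enumerate}
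\end{thm}

\begin{rmk}~
\begin{enumerate}
\item The hypothesis in \cite{Z} is that $q_{(j)}$ and $b_{(j)}$ vanish on $\Gamma$
for $j\le5$. For large $j$ these are at first only distributions, and we read the
hypothesis as membership in $H^1_0$. It then implies \eqref{C}. On any reading, the
norms in \eqref{C} are dominated by terms of $\EE(0)$ and have to be finite.
\item The approximate systems in \cite{Z} omit the constraint, so \eqref{sys} is the
system that they approximate. The reason given there for the propagation of
$\dive B=0$ replaces $\Delta B$ by $-\curl\curl B$, which presupposes
$\nabla\dive B=0$. By uniqueness, whenever the constrained problem has a solution of
bounded energy, it is the one in Theorem~\ref{thm:main}.
\end{enumerate}
\end{rmk}

\noindent\textbf{List of notations.}
\begin{itemize}
\item $A=Ja$, $g=Jaa^{T}$, and $Lu=\p_\mu(g^{\mu\nu}\p_\nu u)$. Piola's identity
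$\p_\mu A^{\mu\alpha}=0$ gives $L=J\Delta_a$. We write
$A:\p v=A^{\mu\alpha}\p_\mu v_\alpha=J\dive_av$.
\item $N^\alpha=n_3A^{3\alpha}$ on $\Gamma$, where $n=(0,0,\pm1)$ is the outward normal.
\item $\TL=\p_1^2+\p_2^2$, and $D$ is any of the operators $\p_1^k\p_2^{4-k}$.
\item $L^2H^s=L^2(0,T;H^s(\Omega))$, where $T\le T_0\le1$.
\item Constants in $\lesssim$ depend only on $M_0,c_0,R$, never on $T$ or $\eps$. We
decrease $T_0$ finitely many times.
\end{itemize}

\subsection{Strategy of the proof}

\subsubsection*{A prescribed flow}

Suppose first that $\eta$ is given, and drop the equation $\p_t\eta=v$. Then $b$
solves a heat equation and the enthalpy solves a wave equation, both with zero
Dirichlet data. One Galerkin lemma, which commutes only time derivatives, handles
both. This leaves two terms of $\EE$ to be estimated, namely $\|v\|_4$ and the
boundary term.

\subsubsection*{Delay and viscosity}

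We replace $\p_t\eta=v$ by
\[
\eta=\eta^*+\zeta,\qquad
\p_t\zeta-\eps\TL\zeta=S_\eps(v-\p_t\eta^*)(t-\eps).
\]
Here $S_\eps$ is a smoothing operator, and $\eta^*$ is a fixed map with the correct
initial time derivatives. Because of the delay, the flow on each interval of length
$\eps$ is determined by the past. So no iteration on $\eta$ and no continuation
argument are needed. Because of $\eta^*$, the data are never smoothed or corrected.

Delay and smoothing cause an error of size $\sqrt\eps$ in $H^3(\Gamma)$. By the sign
condition, the viscosity produces a dissipation
$\eps|N\cdot D\zeta|_1^2$, which is exactly enough to absorb that error. This one
observation replaces the correction term and the mollifier commutators of \cite{Z}.
The mixed space-time tangential estimates, the geometric elliptic estimate and the
estimates for differences of iterates used there are not needed either.

\subsubsection*{Sources of the ideas}

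The wave equation with one extra time derivative is used in \cite{LL,GLL,Z}. The
elliptic gain for the Lorentz force (Lemma~\ref{lem:lorentz}) is Zhang's observation
\cite{Z}. The good unknowns are Alinhac's \cite{A}, in the form used in
\cite{MR,GW,Z}. Artificial viscosity at the boundary appears in \cite{CS}, and in the
flow map equation in \cite{GW}. Closest to our scheme is \cite[Section~10]{WX}, where
the interface is regularized by an artificial viscosity with a compensator that
preserves the compatibility conditions. Solving by a delay is Tonelli's classical
method; compare the retarded mollifier of \cite{CKN}. Uniqueness through the
linearized $L^2$ energy is in the spirit of \cite{IPTT,LZ}. We use no theorem from
these papers, only textbook facts.

\section{Preliminary lemmas}

We use freely the Sobolev embeddings, regularity for the flat Dirichlet Laplacian,
the trace inequalities $|u|_{s-1/2}\lesssim\|u\|_s$ $(s>\frac12)$ and
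$|u|_0^2\lesssim\|u\|_0\|u\|_1$, and the product rules
\[
\|uu'\|_r\lesssim\|u\|_s\|u'\|_r\quad(s\ge\max(2,r),\ r\ge0),\qquad
\|uu'\|_0\lesssim\|u\|_1\|u'\|_1 .
\]

\subsection{Space-time norms}

For a nonincreasing string $s=s_0s_1\dots s_k$ of nonnegative integers, define at
each time
\[
[u]_s=\sum_{j=0}^k\|\p_t^ju\|_{s_j}.
\]
For example, $[u]_{332}=\|u\|_3+\|\p_tu\|_3+\|\p_t^2u\|_2$. Let $s'=s_1\dots s_k$.
Integration in time gives
\begin{equation}\label{int}
[u]_{s'}(t)\le[u]_{s'}(0)+\int_0^t[u]_s .
\end{equation}
We write $u\in\B(s)$ for the \emph{bound}
$\sup_t[u]_{s'}+\|[u]_s\|_{L^2(0,T)}\lesssim1$.

\begin{lem}\label{lem:moser}
Let $2\le k\le4$, $s_0=s_1$ and $s_2\ge2$. Let $\Theta$ be smooth near a fixed compact
set containing the values of the vector-valued function $u$. If $[u]_{s'}\lesssim1$, then
\[
[\Theta(u)]_{s'}\lesssim1,\qquad[\Theta(u)]_s\lesssim1+[u]_s .
\]
In particular, $\B(s)$ is stable under products and smooth functions.
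\end{lem}

\begin{proof}
The derivative $\p_t^j\Theta(u)$ is a sum of terms
$\Theta^{(l)}(u)\,\p_t^{j_1}u\cdots\p_t^{j_l}u$ with $j_1+\dots+j_l=j$. The factor
$\Theta^{(l)}(u)$ is bounded in $H^{s_0}$, and $\p_tu$ is bounded in $H^{s_2}$. These
are bounded multipliers on $H^r$ for $r\le s_0$ and $r\le s_2$ respectively. This
handles every term with at most one factor of order two or more. The only other term
contains $(\p_t^2u)^2$, and
$\|(\p_t^2u)^2\|_{s_4}\lesssim\|\p_t^2u\|_{s_2}\|\p_t^2u\|_{s_3}\lesssim[u]_s$.
\end{proof}

\subsection{Elliptic estimates}

In the rest of this section $\|\eta-y\|_4\le\delta$, a small absolute constant. Let
$\Pi_n$ be the projection onto the first $n$ Dirichlet eigenfunctions of $\Delta$ in
$\Omega$.

\begin{lem}\label{lem:ell}
For $r=-1,0,1,2$, the map $L:H^{r+2}\cap H^1_0\to H^r$ is invertible, with uniform
bounds. If $u=\Pi_nu$, then $\|u\|_2\lesssim\|\Pi_nLu\|_0$. If $\eta\in H^5$, then
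\begin{equation}\label{ell5}
\|L^{-1}\Phi\|_5+\|\pa L^{-1}\Phi\|_4\lesssim\|\Phi\|_3+\|\eta\|_5\|\Phi\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\|g-I\|_3\lesssim\delta$, we have
$\|(L-\Delta)u\|_r\lesssim\delta\|u\|_{r+2}$. The first two claims follow by
perturbation of $\Delta$, which commutes with $\Pi_n$. Also
$\|(L-\Delta)u\|_3\lesssim\delta\|u\|_5+\|\eta\|_5\|u\|_4$. Hence the Neumann series
for $L^{-1}\Phi$ converges in $H^5$, and \eqref{ell5} follows.
\end{proof}

For a vector field $u$, each component of $\p_3u$ is a linear combination of
components of $\dive u$, $\curl u$ and $\TP u$. Using this four times gives
\begin{equation}\label{divcurl}
\|u\|_4\lesssim\|u\|_3+\|\dive u\|_3+\|\curl u\|_3+\sum_D\|Du\|_0 .
\end{equation}

\subsection{Alinhac good unknowns}

\begin{lem}\label{lem:good}
Let $\eta\in H^5$, $u\in H^4$ and $\mathbf u=Du-D\eta\cdot\pa u$. Then
$\|D\pa u-\pa\mathbf u\|_0\lesssim\|u\|_4$.
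\end{lem}

\begin{proof}
We have $\TP a=-a(\p\TP\eta)a$. By Leibniz' rule, up to terms bounded in $L^2$ by
$C\|u\|_4$,
\[
D\pa^\alpha u=\pa^\alpha Du-(\pa^\alpha D\eta_\gamma)\pa^\gamma u
=\pa^\alpha\mathbf u+D\eta_\gamma\,\pa^\alpha\pa^\gamma u .
\]
The last term obeys the same bound, because $\pa\pa u\in H^2\subset L^\infty$.
\end{proof}

\section{A priori estimates of the approximation system}

Let $h=\int_0^qR(s)^{-1}ds$ be the enthalpy, and write $\rho(h)=R(q)$ and
$\kappa(h)=R'(q)>0$. Every function playing the role of $h$ below stays uniformly
close to $h_0$, so these coefficients are defined. Consider the system
\begin{equation}\label{pres}
\begin{cases}
\p_tv+\pa h=f:=\rho(h)^{-1}\big((b\cdot\pa)b-\frac12\pa|b|^2\big),\\
\kappa(h)\p_th+\dive_av=0,\\
\p_tb-\Delta_ab=(b\cdot\pa)\p_t\eta-b\dive_a\p_t\eta,\\
h=0,\ b=0\ \text{ on }\Gamma,\qquad(v,h,b)|_{t=0}=(v_0,h_0,b_0).
\end{cases}
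\end{equation}
When $\p_t\eta=v$, the continuity equations of \eqref{sys} and \eqref{pres} both say
that $JR(q)=\rho_0$. So \eqref{sys} is equivalent to \eqref{pres} together with
$\p_t\eta=v$.

Put $m=J\kappa(h)$. Multiply the third equation of \eqref{pres} by $J$. Multiply the
second by $J$, differentiate it in time, and insert the first. This gives
\begin{align}
J\p_tb-Lb&=F:=b_\alpha A^{\mu\alpha}\p_\mu\p_t\eta-b\,(A:\p\p_t\eta),\label{heat}\\
\p_t(m\p_th)-Lh&=G:=-\p_tA:\p v-\p_\mu(A^{\mu\alpha}f_\alpha).\label{wave}
\end{align}

\subsection{The initial time derivatives}

\begin{lem}\label{lem:jets}
The following are bounded by a constant depending only on $M_0$ and $R$:
\[
\|h_{(j)}\|_{5-j}\ \ (0\le j\le5),\qquad\|b_{(j)}\|_{5-j}\ \ (0\le j\le4),\qquad
\|v_{(j)}\|_{5-j}\ \ (1\le j\le4).
\]
\end{lem}

\begin{proof}
The equations give directly $v_{(1)},h_{(1)},b_{(1)}\in H^3$ and
$v_{(2)},h_{(2)}\in H^2$. So $a_{(j)},A_{(j)},g_{(j)},J_{(j)}\in H^{4-j}$ for
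$j=1,2,3$. By \eqref{C} and the chain rule, $h_{(j)}\in H_0^1$ for $j\le4$ and
$h_{(5)}\in L^2$. Since $g=I$ at $t=0$, differentiating \eqref{heat} and \eqref{wave}
gives the Dirichlet problems
\begin{align*}
\Delta b_{(j)}&=(J\p_tb-F)_{(j)}
-\sum_{i=1}^j\tbinom ji\p_\mu\big(g_{(i)}^{\mu\nu}\p_\nu b_{(j-i)}\big),\\
\Delta h_{(j)}&=(m\p_th)_{(j+1)}-G_{(j)}
-\sum_{i=1}^j\tbinom ji\p_\mu\big(g_{(i)}^{\mu\nu}\p_\nu h_{(j-i)}\big).
\end{align*}
We treat them in the order
\[
b_{(2)},\quad b_{(1)},\quad b_{(3)},\quad h_{(2)},\quad h_{(3)},\quad h_{(1)},\quad h_{(0)}.
\]
At each step the right side lies in $H^{3-j}$, so the unknown lies in $H^{5-j}$.
Indeed, the product rules put the sums in $H^{3-j}$. The other terms of highest order
are $b_{(j+1)}$ and $\p v_{(j)}$ in the first problem, and $h_{(j+2)}$, $\p v_{(j)}$
and $\p^2b_{(j)}$ in the second. Each is in $H^{3-j}$ by hypothesis or by an earlier
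step; note that $v_{(3)}\in H^1$ after the first step. Finally,
$v_{(j+1)}=(f-\pa h)_{(j)}\in H^{4-j}$ for $j\le3$.
\end{proof}

Fix an extension operator from $\Omega$ to $\T^2\times\R$ that is bounded on $H^s$ for
$0\le s\le5$. Let $\Lambda=(1-\Delta)^{1/2}$ on $\T^2\times\R$, and let
$\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Put
$E_j^\theta u=\frac{t^j}{j!}\chi(t\Lambda^\theta)u$. Then
$\p_t^kE_j^\theta u|_{t=0}=\delta_{jk}u$. By Plancherel's theorem, for $u\in H^r$,
\[
\p_t^kE_j^\theta u\ \text{ is bounded in }\
L^\infty H^{r+\theta(j-k)}\cap L^2H^{r+\theta(j-k+1/2)} .
\]
Define
\[
\eta^*=y+\sum_{j=1}^4E_j^{2/3}v_{(j-1)},\qquad
(h^*,b^*)=\sum_{j=0}^4E_j^1(h_{(j)},b_{(j)}).
\]
Lemma~\ref{lem:jets} gives $v_{(j-1)}\in H^{(14-2j)/3}$ for $1\le j\le 4$. Hence
$\p_t^k\eta^*$ is bounded in $L^\infty H^{(14-2k)/3}\cap L^2H^{5-2k/3}$. In particular
\begin{equation}\label{star}
\begin{gathered}
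\sup_t\big(\|\eta^*\|_{14/3}+[\p_t\eta^*]_{43}+[(h^*,b^*)]_{543210}\big)\lesssim1,\\
\int_0^1\big(\|\eta^*\|_5^2+[\p_t\eta^*]_{33321}^2\big)\,dt\lesssim1 .
\end{gathered}
\end{equation}

\subsection{The approximation system}

We call a map $\eta$ on $[0,T]$ \emph{admissible} if $\eta(0)=y$,
$\p_t^{j+1}\eta(0)=v_{(j)}$ for $j\le3$, and
\begin{equation}\label{adm}
\|\p_t\eta\|_{L^2H^4}\le T_0^{1/4},\qquad\|[\p_t\eta]_{33321}\|_{L^2(0,T)}\le K .
\end{equation}
The constant $K$ depends only on $M_0$ and $R$. It is specified in
Section~\ref{sec:steps} and does not depend on $T_0$. Set
\[
\lambda(t)=1+\|\p_t\eta(t)\|_4,\qquad\omega(t)=\|\lambda\|_{L^2(0,t)}\le2T_0^{1/4}.
\]
Then $\|\eta-y\|_4\le\omega\le\delta$. By \eqref{int} and Lemma~\ref{lem:moser}, each
$c\in\{\p\eta,a,A,g,J\}$ satisfies
\begin{equation}\label{coef}
c\in\B(33221),\qquad\p_tc\in\B(22210),\qquad\|\p_tc\|_3\lesssim\lambda .
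\end{equation}

In Proposition~\ref{prop:pres} we solve \eqref{pres} for every admissible $\eta$, with
the bounds
\begin{equation}\label{bounds}
[h]_{443210}+[b]_{44321}+[v]_{33321}\lesssim\lambda,\qquad
[h]_{43210}+[b]_{4321}+[v]_{3321}\lesssim1 .
\end{equation}
The second follows from the first by \eqref{int}. In the present section
\eqref{bounds} is an assumption. It does not include $\|v\|_4$.

For $0<\eps\le1$, let $S_\eps$ be the extension operator followed by
$\chi(\eps\Lambda)$ and restriction to $\Omega$. It is uniformly bounded on $H^s$ for
$0\le s\le4$, its values are smooth, and $\|u-S_\eps u\|_3\lesssim\eps\|u\|_4$. Put
$w=v-\p_t\eta^*$ for $t\ge0$ and $w=0$ for $t<0$. The \emph{approximation system}
consists of \eqref{pres} and
\begin{equation}\label{delay}
\eta=\eta^*+\zeta,\qquad\p_t\zeta-\eps\TL\zeta=S_\eps w(t-\eps),\qquad\zeta(0)=0 .
\end{equation}
No boundary condition is needed for $\zeta$. Square \eqref{delay} in $H^s$ and
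integrate in time. The cross term equals $\eps\frac d{dt}\|\TP\zeta\|_s^2$, so for
$s=0,\dots,4$,
\begin{equation}\label{maxreg}
\|\p_t\zeta\|_{L^2H^s}+\sqrt\eps\,\sup_t\|\TP\zeta\|_s\lesssim\|w\|_{L^2(0,T-\eps;H^s)} .
\end{equation}

\subsection{Estimates of the Lorentz force}

\begin{lem}\label{lem:lorentz}
If $\eta$ is admissible and \eqref{pres} and \eqref{bounds} hold, then
$\|b\otimes\pa b\|_4+\|f\|_4\lesssim\lambda$.
\end{lem}

\begin{proof}
A component $U$ of $b\otimes\pa b$ vanishes on $\Gamma$. The operators $\pa^\alpha$
commute, so, with indices suppressed,
\begin{equation}\label{lor}
\Delta_aU=(\Delta_ab)\pa b+2\pa b\cdot\pa\pa b+b\,\pa(\Delta_ab).
\end{equation}
By \eqref{heat}, $\|\Delta_ab\|_3=\|\p_tb-J^{-1}F\|_3\lesssim\lambda$. Thus
$\|LU\|_2\lesssim\lambda$, and Lemma~\ref{lem:ell} applies. The bound for $f$ follows
since $\|h\|_4\lesssim1$.
\end{proof}

\subsection{Estimates of the velocity}

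\begin{prop}\label{prop:top}
Let $\eta$ be admissible, and let \eqref{pres}, \eqref{bounds} and \eqref{delay} hold
on $[0,T]$. Assume that $v\in H^1(0,T;H^4)$, $h\in L^2H^5$ and
$\|w\|_{L^2(0,T-\eps;H^4)}\le1$. Then
\[
X:=1+\sup_{[0,T]}\Big(\|v\|_4+\sum_D|N\cdot D\eta|_0\Big)\le C_*,
\]
where $C_*$ depends only on $M_0,c_0,R$. Moreover
$\|v-\p_t\eta\|_3\lesssim\sqrt\eps$, and for some $c>0$,
\begin{equation}\label{sharp}
\begin{gathered}
\|Dv\|_0^2+c|N\cdot D\eta|_0^2\le\|Dv_0\|_0^2+Ct^{1/2},\\
\|\dive(v-v_0)\|_3+\|\curl(v-v_0)\|_3\lesssim t^{1/2}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Since $\zeta$ is smooth in $y$, we have $\eta\in L^2H^5\cap L^\infty H^{14/3}$. So $X$
is finite.

\medskip\noindent\textbf{Step 1: The error in the kinematic equation.}
By \eqref{delay},
\[
z:=v-\p_t\eta=r-\eps\TL\zeta,\qquad r:=w(t)-S_\eps w(t-\eps).
\]
Since $\|\p_tw\|_3\lesssim1$ and $\|w\|_4\lesssim X$, we have $\|r\|_3\lesssim\eps X$
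and $\|r\|_4\lesssim X$. By \eqref{maxreg}, $\|\TP\zeta\|_4\lesssim\eps^{-1/2}$. With
the trace inequalities and \eqref{star}, this yields
\begin{equation}\label{err}
|r|_3+\|z\|_3\lesssim\sqrt\eps\,X,\qquad\|z\|_4\lesssim\lambda X,\qquad
|D\zeta|_0+|D\eta|_0\lesssim\eps^{-1/2}.
\end{equation}

\noindent\textbf{Step 2: Divergence and curl.}
We have $\p_t(\dive_av)=-\p_t(\kappa(h)\p_th)$. Also, $\p_t(\curl_av)$ equals
$\curl_af$ plus products of $\p_ta$ and $\p v$. Both are bounded in $H^3$ by
$C\lambda X$. Since $\|a-I\|_3\lesssim\omega$, integration in time gives
\begin{equation}\label{dc}
\|\dive(v-v_0)\|_3+\|\curl(v-v_0)\|_3\lesssim\omega X .
\end{equation}

\noindent\textbf{Step 3: Tangential derivatives.}
Let $\mathbf v,\mathbf h$ be the good unknowns of $v,h$. Then
$\mathbf v\in H^1(0,T;L^2)$, $\mathbf h\in L^2H^1$, $\|\mathbf v\|_0\lesssim X$ and
$\|\mathbf h\|_0\lesssim1$. Apply $D$ to the first two equations of \eqref{pres}. We
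have
\[
\|Df\|_0+\|D(\kappa(h)\p_th)\|_0+\|\p_t(D\eta\cdot\pa v)\|_0\lesssim\lambda,
\]
so Lemma~\ref{lem:good} gives
\[
\|\p_t\mathbf v+\pa\mathbf h\|_0+\|\dive_a\mathbf v\|_0\lesssim\lambda X .
\]
Green's formula therefore yields
\begin{equation}\label{green}
\frac12\frac d{dt}\io J|\mathbf v|^2+\ig\mathbf h\,N\cdot\mathbf v\lesssim\lambda X^2 .
\end{equation}
Here and below, boundary integrals may be pairings of $H^{1/2}$ with $H^{-1/2}$. The
field $\mathbf v$ is continuous in $y_3$ with values in $H^{-1/2}(\T^2)$. So the
normal trace of $A\mathbf v\in H(\dive)$ is indeed $N\cdot\mathbf v|_\Gamma$.

Since $h=0$ on $\Gamma$, we have there
\[
\pa h=-\ta N,\qquad\mathbf h=\ta\varphi,\qquad
\text{where }\ \ta:=-J^{-1}\p_nh,\quad\varphi:=N\cdot D\eta .
\]
By \eqref{coef} and \eqref{bounds}, $\ta$ and $N$ have bounded Lipschitz norms in
$(t,y)$. By \eqref{sign}, $\ta\gtrsim1$ when $T_0$ is small. The formula
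\begin{equation}\label{dtN}
\p_tN^\gamma=(\dive_a\p_t\eta)N^\gamma-N\cdot\pa^\gamma\p_t\eta
\end{equation}
and the decomposition $v=\p_t\eta+z$ give the identity
\[
N\cdot\mathbf v=\p_t\varphi-(\dive_a\p_t\eta)\varphi-N\cdot(D\eta\cdot\pa)z+N\cdot Dz .
\]
The second term is bounded in $L^2(\Gamma)$ by $CX$. So is the third, because
$|D\eta|_0\|z\|_3\lesssim X$ by \eqref{err}. Moreover
$\sqrt\ta\,\varphi\in L^2H^{1/2}(\Gamma)\cap H^1H^{-1/2}(\Gamma)$, so the usual rule
for differentiating its squared $L^2$ norm applies. Thus
\begin{equation}\label{energy}
\frac12\frac d{dt}\Big(\io J|\mathbf v|^2+\ig\ta\varphi^2\Big)
+\ig\ta\varphi\,N\cdot Dz\lesssim\lambda X^2 .
\end{equation}

\noindent\textbf{Step 4: The viscosity absorbs the error.}
Let $\psi=N\cdot D\zeta$. We split the last integral on the left of \eqref{energy} as
\[
\ig\ta\,(N\cdot D\eta^*)\,N\cdot Dz+\ig\ta\psi\,N\cdot Dr-\eps\ig\ta\psi\,N\cdot\TL D\zeta
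=:I_1+I_2+I_3 .
\]
By duality and \eqref{err},
\[
|I_1|\lesssim\|\eta^*\|_5\|z\|_4\lesssim\|\eta^*\|_5\lambda X,\qquad
|I_2|\lesssim|\psi|_1|r|_3\lesssim\sqrt\eps\,|\psi|_1X .
\]
For $I_3$ we use
$N\cdot\TL D\zeta=\TL\psi-2\p_i(\p_iN\cdot D\zeta)+\TL N\cdot D\zeta$, summed over
$i=1,2$. Integration by parts gives
\[
I_3=\eps\ig\p_i(\ta\psi)\,(\p_i\psi-2\p_iN\cdot D\zeta)-\eps\ig\ta\psi\,\TL N\cdot D\zeta .
\]
Now $\TL N$ is bounded in $H^{1/2}(\Gamma)\subset L^4(\Gamma)$, and
$|\psi|_0\lesssim|D\zeta|_0\lesssim\eps^{-1/2}$. Hence
\[
I_3\ge c\,\eps|\psi|_1^2-C\eps|\psi|_1|D\zeta|_0\ge c\,\eps|\psi|_1^2-C\sqrt\eps\,|\psi|_1 .
\]
By Young's inequality, $I_2+I_3\ge-CX^2$.

\medskip\noindent\textbf{Step 5: Conclusion.}
At $t=0$ we have $\mathbf v=Dv_0$ and $\varphi=0$. Also
$\|J-1\|_{L^\infty}+\|\mathbf v-Dv\|_0\lesssim\omega$, and
$\int_0^t(1+\|\eta^*\|_5)\lambda\lesssim\omega$ by \eqref{star}. Integrating
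\eqref{energy}, we get
\begin{equation}\label{tan}
\|Dv\|_0^2+c|\varphi|_0^2\le\|Dv_0\|_0^2+C\omega X^2 .
\end{equation}
Together with \eqref{divcurl} and \eqref{dc}, this gives
$X^2\le C+CT_0^{1/4}X^2$. So $X\le C_*$ for small $T_0$. Now \eqref{maxreg} on $[0,t]$
and \eqref{star} give $\omega(t)\lesssim t^{1/2}$. The remaining claims follow from
\eqref{err}, \eqref{dc} and \eqref{tan}.
\end{proof}

\section{Existence of solutions to the approximation system}

\subsection{The linear heat and wave equations}

\begin{lem}\label{lem:lin}
Let $\eta$ be admissible and $p\in\{1,2\}$. Suppose that $m\gtrsim1$,
$m,\p_tm\in\B(22210)$ and $\Phi\in\B(0000)$. Consider
\begin{equation}\label{lin}
\p_t^p(mu)-Lu=\Phi,\qquad u|_\Gamma=0 .
\end{equation}
Let $u_{(0)},u_{(1)},u_{(2)}\in H^2\cap H^1_0$, $u_{(3)}\in H^1_0$ and
$u_{(2+p)}\in L^2$ have norms $\lesssim1$. Assume that they satisfy \eqref{lin} and
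its first two time derivatives at $t=0$. Then there is a unique solution with these
initial time derivatives such that
\begin{equation}\label{lin1}
[u]_{2221}+\|\p_t^{2+p}u\|_0+\|\p_t^4u\|_{L^2L^2}\lesssim1 .
\end{equation}
It satisfies $[u]_{43}\lesssim1+[\Phi]_{21}$ whenever the right side is finite, and
$\|\p_t^3u\|_{L^2H^2}\lesssim1$ if $p=1$. The pair $(\p_t^3u,\p_t^{2+p}u)$ is
continuous at $t=0$ in $H^1\times L^2$.
\end{lem}

\begin{proof}
We apply Galerkin's method to the differentiated equation. Let $u_n=\Pi_nu_n$ solve
the linear ordinary differential equation
\[
\p_t^3P_n=0,\quad P_n:=\Pi_n\big(\p_t^p(mu_n)-Lu_n-\Phi\big),\qquad
\p_t^ju_n(0)=\Pi_nu_{(j)}\quad(j\le2+p).
\]
Its leading matrix $\Pi_nm\Pi_n$ is positive, and its coefficients are in $L^2(0,T)$.
The projections $\Pi_n$ converge strongly to the identity on $L^2$, $H_0^1$ and
$H^2\cap H_0^1$. So $P_n$ is a quadratic polynomial in $t$ whose coefficients tend to
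zero in $L^2$.

Put $U=\p_t^3u_n$ and
\[
e=\io\big(g^{\mu\nu}\p_\mu U\p_\nu U+(p-1)m|\p_tU|^2\big)+\sum_{j\le2}\|\p_t^ju_n\|_1^2 .
\]
Recall that $[m]_{22210}+[g]_{222}\lesssim1$ at every time. For $j\le2$, the formula
for $\p_t^jP_n$ and Lemma~\ref{lem:ell} give
\[
\|\p_t^ju_n\|_2\lesssim1+\sqrt e+\sum_{i<j}\|\p_t^iu_n\|_2 .
\]
Hence $[u_n]_{222}\lesssim1+\sqrt e$.

The equation $\p_t^3P_n=0$ reads $\Pi_n(m\p_t^pU-LU)=\Pi_n\Xi$. Here $\Xi$ is the sum
of $\p_t^3\Phi$ and multiples of
\[
\p_t^im\,\p_t^{3+p-i}u_n\quad(1\le i\le3+p),\qquad
\p_\mu\big(\p_t^ig^{\mu\nu}\p_\nu\p_t^{3-i}u_n\big)\quad(1\le i\le3).
\]
By the product rules, $\|\Xi\|_0\lesssim\ell(1+\sqrt e)$, where
\[
\ell=1+[\p_tm]_{22210}+[\p_tg]_{222}+\|\p_t^3\Phi\|_0
\]
is bounded in $L^2(0,T)$. Testing with $\p_tU$ gives
\begin{equation}\label{gal}
e'+(2-p)\io m|\p_tU|^2\lesssim\ell^2(1+e).
\end{equation}
By Gronwall's inequality, $u_n$ satisfies \eqref{lin1}. A weak limit $u$ solves
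\eqref{lin}. Uniqueness follows by testing the difference of two solutions with its
time derivative.

For the further bounds, apply Lemma~\ref{lem:ell} to \eqref{lin} and to its first time
derivative, using $[\p_t^p(mu)]_{21}\lesssim1$. This gives
$[u]_{43}\lesssim1+[\Phi]_{21}$. For $p=1$, the third time derivative of \eqref{lin}
bounds $L\p_t^3u$ in $L^2L^2$, hence $\p_t^3u$ in $L^2H^2$. Finally, \eqref{gal} gives
$e(t)\le e(0)+C\int_0^t\ell^2$, and this passes to the limit. The pair
$(\p_t^3u,\p_t^{2+p}u)$ is weakly continuous by \eqref{lin1} and the equation. The
inequality makes it strongly continuous at $t=0$.
\end{proof}

\subsection{The system with a prescribed flow}

\begin{prop}\label{prop:pres}
For $T_0$ small and every admissible $\eta$, the system \eqref{pres} has a solution on
$[0,T]$, unique among Lipschitz solutions. It satisfies \eqref{bounds},
$\|\p_t^5b\|_{L^2L^2}\lesssim1$, and $\p_t^jv(0)=v_{(j)}$ for $j\le3$. The triple
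$(\p_t^4b,\p_t^4h,\p_t^5h)$ is continuous at $t=0$ in $H^1\times H^1\times L^2$. If
$\eta\in L^2H^5$, then also $v\in H^1(0,T;H^4)$ and $h\in L^2H^5$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\bar h,\bar b)$ such that
\begin{gather*}
\p_t^j\bar h(0)=h_{(j)}\quad(j\le4),\qquad\p_t^j\bar b(0)=b_{(j)}\quad(j\le3),\\
\big\|[\bar h]_{443210}+[\bar b]_{44321}\big\|_{L^2(0,T)}\le1 .
\end{gather*}
It is a convex, weakly compact subset of a separable Hilbert space. It contains
$(h^*,b^*)$ by \eqref{star}. By \eqref{int}, its elements satisfy
$\bar h\in\B(443210)$ and $\bar b\in\B(44321)$.

We define a map $(\bar h,\bar b)\mapsto(h,b)$ through the time derivatives of
\eqref{heat} and \eqref{wave}. Write $L_tu=\p_\mu(\p_tg^{\mu\nu}\p_\nu u)$. For
$\bar u=\bar h$ or $\bar b$, the product $\p_tg\,\p\bar u$ lies in $\B(2221)$ and has
$H^3$ norm $\lesssim\lambda$. Hence
\begin{equation}\label{Lt}
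L_t\bar u\in\B(0000),\qquad[L_t\bar u]_{21}\lesssim\lambda .
\end{equation}

\noindent\textbf{Step 1: The magnetic field.}
Let $\bar F$ be $F$ with $\bar b$ in place of $b$. By \eqref{coef} and
Lemma~\ref{lem:moser}, $\bar F\in\B(22210)$. So $\p_t\bar F$ satisfies the bounds in
\eqref{Lt} as well. Apply Lemma~\ref{lem:lin} with $p=1$ to
\begin{equation}\label{beta}
\p_t(J\beta)-L\beta=\p_t\bar F+L_t\bar b,\qquad\beta_{(j)}=b_{(j+1)} .
\end{equation}
The data are regular enough by Lemma~\ref{lem:jets}. They are compatible because
$\eta$ and $\bar b$ have the correct initial time derivatives. Then
$b=b_0+\int_0^t\beta$ satisfies
\[
[b]_{44321}\lesssim\lambda,\qquad\|\p_t^4b\|_{L^2H^2}+\|\p_t^5b\|_{L^2L^2}\lesssim1 .
\]

\noindent\textbf{Step 2: The enthalpy.}
Let $\bar f$ be $f$ evaluated at $(\bar h,b)$. It is a smooth function of
$(\bar h,b,\p b,\p\eta)$. These arguments lie in $\B(33211)$, and their $[\cdot]_{332}$
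norms are $\lesssim\lambda$. By Lemma~\ref{lem:moser}, the same holds for $\bar f$ and
$A\bar f$. Put
\[
v=v_0+\int_0^t(\bar f-\pa\bar h).
\]
The integrand lies in $\B(3321)$. So $\p v$ and $\p_tA:\p v$ lie in $\B(22210)$. Let
$\bar G=-\p_tA:\p v-\p_\mu(A^{\mu\alpha}\bar f_\alpha)$. We conclude that $\p_t\bar G$
satisfies the bounds in \eqref{Lt}. Also $\bar m=J\kappa(\bar h)$ and $\p_t\bar m$ lie
in $\B(22210)$. As in Step~1, Lemma~\ref{lem:lin} applies, now with $p=2$, to
\begin{equation}\label{sigma}
\p_t^2(\bar m\sigma)-L\sigma=\p_t\bar G+L_t\bar h,\qquad\sigma_{(j)}=h_{(j+1)} .
\end{equation}
Then $h=h_0+\int_0^t\sigma$ satisfies $[h]_{443210}\lesssim\lambda$.

\medskip\noindent\textbf{Step 3: The fixed point.}
Since $\|\lambda\|_{L^2}\le2T_0^{1/4}$, the map sends $\mathcal K$ into itself for
small $T_0$. It is weakly continuous. Indeed, weak convergence in $\mathcal K$ implies
convergence in $C^1([0,T]\times\overline\Omega)$ by Rellich's theorem. So one can pass
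to the limit in \eqref{beta} and \eqref{sigma}, whose solutions are unique. The
Schauder--Tychonoff theorem gives a fixed point.

At the fixed point, \eqref{beta} and \eqref{sigma} are the time derivatives of
\eqref{heat} and \eqref{wave}. In turn, \eqref{wave} is the time derivative of
$m\p_th+A:\p v=0$. All these equations hold at $t=0$, so \eqref{pres} holds.
Lemma~\ref{lem:moser} gives $[\p_tv]_{3321}=[f-\pa h]_{3321}\lesssim\lambda$, which
completes \eqref{bounds}.

The field $b$ is unique because it solves a linear heat equation. Given $b$, the
difference $(v',h')$ of two solutions satisfies
\[
\p_tv'+\pa h'=O(|h'|),\qquad\kappa(h)\p_th'+\dive_av'=O(|h'|),\qquad h'|_\Gamma=0 .
\]
Testing with $J(v',h')$ and using Gronwall's inequality shows that it vanishes.

\medskip\noindent\textbf{Step 4: Regularity when $\eta\in L^2H^5$.}
By \eqref{wave}, $h=L^{-1}(\Phi+\p_tA:\p v)$, where $\Phi=\p_t(m\p_th)+A:\p f$. By
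\eqref{bounds} and Lemma~\ref{lem:lorentz}, $\|\Phi\|_2\lesssim1$ and
$\|\Phi\|_3\lesssim\lambda$. Thus $v$ solves the linear ordinary differential equation
\[
\p_tv=\mathcal M(t)v+f-\pa L^{-1}\Phi,\qquad\mathcal Mu=-\pa L^{-1}(\p_tA:\p u).
\]
By Lemma~\ref{lem:ell}, $\mathcal M$ is bounded on $H^3$. Its norm on $H^4$, and the
$H^4$ norm of the forcing, are $\lesssim\lambda+\|\eta\|_5\in L^2(0,T)$. So the unique
solution in $H^3$ belongs to $H^1(0,T;H^4)$. Then $h\in L^2H^5$ by \eqref{ell5}.
\end{proof}

\subsection{Construction by steps}\label{sec:steps}

\begin{prop}\label{prop:approx}
For $T_0$ small and every $\eps\in(0,1]$, the approximation system has a solution on
$[0,T_0]$ that satisfies the hypotheses of Proposition~\ref{prop:top}.
\end{prop}

\begin{proof}
Suppose that we have such a solution on $[0,T']$; for $T'=0$ nothing is required. Let
$T=\min(T'+\eps,T_0)$. The right side of the equation for $\zeta$ in \eqref{delay} is
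known on $[0,T]$. We solve for $\zeta$ by Fourier series in $(y_1,y_2)$.

Since $\p_t^jw(0)=0$ for $j\le3$, the estimate \eqref{maxreg} also holds for the first
four time derivatives of $\zeta$ and $w$. By \eqref{bounds},
$\|[v]_{33321}\|_{L^2(0,T')}\le1$ for small $T_0$. With \eqref{star}, this bounds
$\|[\p_t\eta]_{33321}\|_{L^2(0,T)}$ by a constant depending only on $M_0$ and $R$. That
constant is our choice of $K$. Next, $\|v\|_4\le C_*$ on $[0,T']$, so for small $T_0$
\[
\|w\|_{L^2(0,T';H^4)}+\|\p_t\eta\|_{L^2(0,T;H^4)}\le C(1+C_*)T_0^{1/2}\le T_0^{1/4}.
\]
Thus $\eta$ is admissible on $[0,T]$, and it lies in $L^2H^5$.
Proposition~\ref{prop:pres} gives $(v,h,b)$ on $[0,T]$. By uniqueness it extends the
previous solution, so \eqref{delay} holds on $[0,T]$. Proposition~\ref{prop:top} now
applies on $[0,T]$ and returns the same constant $C_*$. We reach $T_0$ after finitely
many steps.
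\end{proof}

\section{Local well-posedness of the original system}

We now prove Theorem~\ref{thm:main}.

\subsection{Existence and the energy bound}

The approximate solutions $(\eta,v,h,b)$ are bounded in $H^4((0,T_0)\times\Omega)$. As
$\eps\to0$, a subsequence converges weakly there and strongly in $C^1$. The limit
$\eta$ is admissible, the limit solves \eqref{pres}, and $\p_t\eta=v$ by
Proposition~\ref{prop:top}. So we have solved \eqref{sys}.

At each time, $v$ and $\eta$ converge weakly in $H^4$, and $N$ converges in
$C^1(\Gamma)$. Hence $N\cdot D\eta$ converges weakly. The bound $X\le C_*$ and the
estimates \eqref{sharp} pass to the limit by lower semicontinuity.

In particular, the limit flow has $\lambda\lesssim1$. By uniqueness, $(v,h,b)$ is the
solution of Proposition~\ref{prop:pres} for this flow. Therefore
\begin{equation}\label{final}
\|v\|_4+[v]_{33321}+[h]_{443210}+[b]_{44321}+\|b\otimes\pa b\|_4
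+\|\p_t^5b\|_{L^2L^2}\lesssim1 .
\end{equation}
Apply Lemma~\ref{lem:moser} to $q=q(h)$ with $s=44321$, to $\p_tq=\rho(h)\p_th$ with
$s=22210$, and to $(b\cdot\pa)b$ with $s=33210$. Since
$a^{3\alpha}=\pm J^{-1}N^\alpha$ on $\Gamma$, every term of $\EE$ is now bounded.

For (ii), we show that each quantity in $\EE$ is continuous at $t=0$ in its norm.
\begin{itemize}
\item We have $v(t)\rightharpoonup v_0$ in $H^4$. So \eqref{sharp} gives $Dv\to Dv_0$ in
$L^2$ and $|N\cdot D\eta|_0\to0$. Then $v\to v_0$ in $H^4$ by \eqref{divcurl}.
\item The map $\eta$ is continuous in $H^4$, and the other derivatives $\p_t^j(v,h,b)$
are continuous in $H^{4-j}$. Indeed, by \eqref{final} their time derivatives are square
integrable in the same spaces. For $\p_t^4v$, use $[f-\pa h]_{33210}\lesssim1$.
\item The terms $\p_t^4b$, $\p_t^4h$, $\p_t^5h$ are covered by
Proposition~\ref{prop:pres}. The chain rule then covers all derivatives of $q$.
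\item For $j=1,2,3$, the $j$-th time derivative of \eqref{heat} now shows that
$L\p_t^jb$ is continuous at $t=0$ in $H^{3-j}$. Likewise, \eqref{lor} shows that
$L(b\otimes\pa b)$ is continuous at $t=0$ in $H^2$. By Lemma~\ref{lem:ell}, the same
holds for $\p_t^jb$ in $H^{5-j}$ and for $b\otimes\pa b$ in $H^4$. This covers the
Lorentz force.
\end{itemize}
Thus $\EE(t)\to\EE(0)$. Since $\EE(0)>0$, (ii) follows.

\subsection{Uniqueness}

Let $(\tilde\eta,\tilde v,\tilde h,\tilde b)$ be another solution of bounded energy.
Constants may now depend on both solutions. Put $\xi=\tilde\eta-\eta$, and for any
unknown $u$ put
\[
\dot u=\tilde u-u-\xi\cdot\pa u .
\]
From $\tilde a-a=-a(\p\xi)\tilde a$ we get the exact identity
\begin{equation}\label{exact}
\pat^\alpha\tilde u-\pa^\alpha u=\pat^\alpha\dot u+\xi_\gamma\pat^\alpha\pa^\gamma u .
\end{equation}
Let $d=y_3(1-y_3)$ and $Z=|\xi|+|\dot v|+|\dot h|$. Then $|\tilde b|\lesssim d$ and
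$|\p_t\xi|\lesssim Z$. Subtract the two systems and use \eqref{exact}, twice for the
Laplacian. We obtain
\begin{align*}
\p_t\dot v+\pat\dot h&=O\big(Z+|\dot b|+d|\p\dot b|\big),\\
\kappa(\tilde h)\p_t\dot h+\dive_{\tilde a}\dot v&=O(Z),\\
\p_t\dot b-\dive_{\tilde a}\big(\pat\dot b+O(|\xi|)\big)
&=(\tilde b\cdot\pat)\dot v-\tilde b\dive_{\tilde a}\dot v+O\big(Z+|\dot b|\big)
+\xi_\gamma\pat^\alpha\pa^\gamma\pa^\alpha b .
\end{align*}
On $\Gamma$, with $\varphi=N\cdot\xi$, we have $\dot h=\ta\varphi$ and
$|\dot b|\lesssim|\varphi|$. Define
\[
\mathcal D=\|\xi\|_0^2+\io\tilde J\big(|\dot v|^2+\kappa(\tilde h)\dot h^2+d|\dot b|^2\big)
+\ig\ta\varphi^2,\qquad Y=\|\sqrt d\,\p\dot b\|_0+\|\dot b\|_0 .
\]

For small $T_0$ we have $-Ld\ge\frac32$, because $-\Delta d=2$. Suppose that the two
solutions agree up to time $t_0$. Then $-\tilde Ld\ge1$ for a short further time. Test
the third equation with $\tilde Jd\,\dot b$. The diffusion term gives
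\[
\io\tilde Jd\,|\pat\dot b|^2-\frac12\io(\tilde Ld)|\dot b|^2-\frac12\ig\tilde g^{33}|\dot b|^2
\ge cY^2-C\mathcal D .
\]
In the terms with a derivative on $\dot v$ or on $O(|\xi|)$, we integrate by parts and
use $\|d\,\dot b\|_1\lesssim Y$. In the last term we use H\"older's inequality, with
$\xi\in L^2$, $\pat\pa\pa b\in L^3$ and $d\,\dot b\in L^6$. All these terms, and those
of lower order, are $O(\mathcal D+\sqrt{\mathcal D}\,Y)$.

Next test the first two equations with $\tilde J(\dot v,\dot h)$. The right sides again
contribute $O(\mathcal D+\sqrt{\mathcal D}\,Y)$. The boundary term is
$\ig\ta\varphi\,\tilde N\cdot\dot v$. By \eqref{dtN},
$N\cdot\dot v=\p_t\varphi-(\dive_av)\varphi$. By interpolation with the bounds for $\xi$
in $H^4$ and $\dot v$ in $H^2$,
\[
|(\tilde N-N)\cdot\dot v|_0\lesssim|\TP\xi|_{L^4}|\dot v|_{L^4}
\lesssim\|\xi\|_2\|\dot v\|_1\lesssim\|\xi\|_0^{1/2}\|\dot v\|_0^{1/2}.
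\]
So the boundary term equals $\frac12\frac d{dt}\ig\ta\varphi^2+O(\mathcal D)$.

Adding the estimates gives
$\mathcal D'+cY^2\lesssim\mathcal D+\sqrt{\mathcal D}\,Y$, and hence
$\mathcal D'\lesssim\mathcal D$. The solutions therefore agree beyond $t_0$. By
continuity they agree on their whole common interval. This completes (i).

\subsection{The divergence constraint}

Apply $\dive_a$ to the induction equation. The function $\theta=\dive_ab$ satisfies
\[
\p_t\theta-\Delta_a\theta+(\dive_av)\theta=0 .
\]
If $\theta$ vanishes at $t=0$ and on $\Gamma$, testing with $J\theta$ shows that
$\theta=0$. The converse is clear. This proves (iii), and with it
Theorem~\ref{thm:main}.\qed

\section{Counterexamples}

We prove Theorem~\ref{thm:counter}. Take $v_0=0$ and $b_0\in C_c^\infty(\Omega)$. Let
$h_0=h_0(y_3)$ be small and smooth, and equal to $c\operatorname{dist}(y,\Gamma)$ near
$\Gamma$, with $c>0$. Then \eqref{sign} holds. Near each component of $\Gamma$, the
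uniformly accelerated motion
\[
\eta=y-\tfrac12t^2\p h_0,\qquad v=-t\,\p h_0,\qquad h=h_0,\qquad b=0
\]
solves the equations. The initial time derivatives are local expressions in the data,
so the compatibility conditions hold to all orders. Fix a nonzero function
$\vartheta\in C_c^\infty(0,1)$ with $\vartheta\ge0$.

\begin{proof}[Proof of (i)]
Let $\Psi_0=\vartheta(y_3)\sin2\pi y_1$ and $b_0=(-\p_3\Psi_0,0,\p_1\Psi_0)$. The data
are invariant under translations in $y_2$. They are also invariant under the reflections
$y_1\mapsto-y_1$ and $y_2\mapsto-y_2$, acting on points and on vectors. By uniqueness,
so is the solution. Hence it is planar, and on the lines $y_1=0$ and $y_1=\frac12$ we
have $\eta_1=y_1$ and $b_1=0$.

Suppose that $\dive_ab=0$ on $[0,\tau]$ for some $\tau>0$. Then the form
$b_3\,d\eta_1-b_1\,d\eta_3$ is closed on $\R\times[0,1]$. Let $\Psi(t,y_1,y_3)$ be its
primitive that vanishes at the origin, so that
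\[
b=(-\pa^3\Psi,\,0,\,\pa^1\Psi).
\]
The form vanishes along all four sides of $Q=[0,\frac12]\times[0,1]$. Thus $\Psi=0$ on
$\p Q$. Also $\Psi$ is odd in $y_1$.

In terms of $\Psi$, the induction equation reads $\pa(\p_t\Psi-\Delta_a\Psi)=0$. The
function in parentheses is odd in $y_1$, so it is zero. Therefore $\Psi$ solves
\[
\p_t\Psi=\Delta_a\Psi\ \text{ in }Q,\qquad\Psi=0\ \text{ on }\p Q,\qquad
\Psi(0)=\Psi_0\ge0\ \text{ in }Q .
\]
By \eqref{final}, $\Psi$ is $C^2$ in space and $C^1$ in time. The equation is uniformly
parabolic with bounded coefficients, and $\Psi_0\not\equiv0$. By the strong maximum
principle, $\Psi>0$ inside $Q$ for $t>0$. By Hopf's boundary lemma
\cite[Chapter~3]{PW}, $\p_3\Psi>0$ at $(y_1,y_3)=(\frac14,0)$. This contradicts $b=0$ on
$\Gamma$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $b_0=0$ and $h_0^k=h_0+k^{-4}\vartheta(y_3)\sin ky_3$, with $k$ large. These data are
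bounded in $H^4$ and are unchanged near $\Gamma$. By \eqref{wave},
\[
h_{(4)}=\kappa(h_0^k)^{-2}\p_3^4h_0^k+\big(\text{a smooth function of }h_0^k,\dots,\p_3^3h_0^k\big).
\]
The second term is bounded in $H^1$, while the first has $H^1$ norm of order $k$. The
same is true of $q_{(4)}$, by the chain rule. Hence
$\EE(0)\ge\|q_{(4)}\|_1^2\to\infty$.
\end{proof}

\end{document}
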